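\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-1}

\begin{document}

\title{Drift and Diffusion Laws for a Brownian Ratchet with Coulomb Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary velocity of an inertial Brownian particle subject to Coulomb friction and to a periodic potential, known so far from simulations, is determined analytically. Two asymptotic laws are proved for any smooth potential and any amplitude of the dry friction. Together they cover all viscosities $\gamma$ when the temperature $T$ is bounded away from zero and $\gamma T$ is large. At strong noise the velocity is a cubic form in the potential, with an explicit kernel that is positive at every viscosity. It decays as $T^{-13/6}$ at high temperature and as $\gamma^{-4}$ at high viscosity. These laws fix the direction of motion and establish the non-monotonic behaviour and the optimal band $\gamma T\sim1$ observed numerically. They also show that suitable potentials reverse the current any number of times upon heating. The diffusion coefficient at strong noise is obtained as well, and the crossover time from diffusive to ballistic motion is shown to grow as $T^{16/3}$.
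\end{abstract}

\maketitle

\section{Introduction}

A Brownian motor turns unbiased noise into directed motion by breaking both detailed balance and reflection symmetry~\cite{reimann,hanggi}. Coulomb (or dry) friction is one of the simplest ways to break detailed balance, since it dissipates energy without supplying the corresponding fluctuations.

The Langevin equation with dry friction was studied by de Gennes~\cite{degennes} and Hayakawa~\cite{hayakawa}. Without a potential, its propagator and displacement statistics are well understood~\cite{touchette,menzel}. Analytical expressions for the drift are available when the asymmetry lies in the noise~\cite{baule} or in the shape of a body hit by gas particles~\cite{piston,gnoli}. The ratchet with white noise and an asymmetric periodic potential is harder, because position and velocity are coupled. Its drift was found numerically by Sarracino~\cite{sarracino}, who posed the problem of computing it analytically (see also~\cite{manacorda}). The closest work to the present one is that of Semeraro, Gonnella, Lippiello and Sarracino~\cite{semeraro}. Their simulations show a drift that is non-monotonic in the temperature $T$ and in the viscosity $\gamma$, with a maximum along $\gamma T\sim1$, and a mean square displacement with several time regimes. To the best of our knowledge, no formula for this drift has been given, nor a proof that it differs from zero.

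Here, asymptotically exact formulae are derived, with control of all remainders. Some of the ideas have precedents. An expansion to third order in the potential was used by Scheidl and Vinokur~\cite{scheidl} for an ac-driven ratchet with linear friction, where it gives a $T^{-17/6}$ decay and current reversals. The inverse friction expansion~\cite{risken} and the use of a Poisson equation for transport coefficients~\cite{hairer} are standard. The resolvent bound below follows the multiplier method of Almog and Helffer~\cite{almog}.

In Section~\ref{model}, the two laws for the velocity are stated and their consequences are drawn. Section~\ref{exact} contains an exact identity for the drift and the estimates needed to exploit it. The two laws are proved in Sections~\ref{noise} and~\ref{visc}. In Section~\ref{diff}, the diffusion coefficient and the crossover time are computed. Section~\ref{concl} gives a summary and the questions left open.

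\section{Langevin Equation and Ratchet Velocity}
\label{model}

A particle of unit mass is considered, with dynamics
\begin{equation}\label{langevin}
\dot x=v,\qquad \dot v=-\gamma v-\alpha\sigma(v)-U'(x)+\sqrt{2D}\,\xi(t).
\end{equation}
Here $\sigma$ is the sign function, $\alpha>0$, $\xi$ is a unit white noise, and $U$ is smooth with period $2\pi$. The noise strength is $D=\gamma T$. Treating $D$ as an independent parameter includes pure dry friction, $\gamma=0$. The potential simulated in~\cite{sarracino,semeraro} is
\begin{equation}\label{two}
U(x)=\sin x+\mu\sin2x .
\end{equation}

A bar denotes the average over a period. We take $\overline U=0$ and write $U'=\sum_ku_ke^{ikx}$. Let $V$ be the stationary mean velocity. Let $\ell$ be the mean of $|v|$ for $U=0$, when the velocity density is proportional to $\exp[-(\gamma v^2/2+\alpha|v|)/D]$. The two regimes are distinguished by $g=\gamma D^{-1/3}$.

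\emph{Strong-noise law.} For every $g_0>0$, uniformly in $0\le g\le g_0$ as $D\to\infty$,
\begin{equation}\label{law1}
V=\frac{\alpha\ell}{D^{8/3}}\,[K(g)+o(1)],\qquad
K(g)=\sum_{j,k\ge1}\kappa_g(j,k)\,\mathrm{Re}\,(u_ju_ku^*_{j+k}).
\end{equation}
The function $K$ is continuous on $g\ge0$. The kernel, given in Equations~\eqref{kg} and~\eqref{k0}, is independent of $U$ and $\alpha$, and
\begin{equation}\label{positive}
\kappa_g(j,k)>0\qquad\text{for all } g\ge0\text{ and } j,k\ge1 .
\end{equation}

\emph{Strong-viscosity law.} For every $T_0>0$, uniformly in $T\ge T_0$ as $\sqrt T/\gamma=g^{-3/2}\to0$,
\begin{equation}\label{law2}
V=\frac{\alpha}{3\sqrt{2\pi}\,\gamma^4T^{3/2}}
\left[\frac{\overline{U'^3}}{Z_+Z_-}+O\!\left(\frac{\sqrt T}{\gamma}\right)\right],
\qquad Z_\pm=\overline{e^{\pm U/T}} .
\end{equation}

The product $Z_+Z_-$ is the usual Lifson--Jackson factor~\cite{lifson}. Comparing the two laws at fixed large $g$ shows that $g^2K(g)\to\overline{U'^3}/6$ as $g\to\infty$. Since $\ell\simeq\sqrt{2T/\pi}$ at fixed $\gamma>0$ and large $T$, while $\ell=D/\alpha$ at $\gamma=0$, Equation~\eqref{law1} gives, for $K(0)\ne0$,
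\begin{equation}\label{powers}
V\simeq\sqrt{\frac2\pi}\,\frac{\alpha K(0)}{\gamma^{8/3}\,T^{13/6}}\quad(\gamma>0),\qquad
V\simeq\frac{K(0)}{D^{5/3}}\quad(\gamma=0).
\end{equation}
For the potential~\eqref{two}, $K(0)\approx0.1933\,\mu$ and $\overline{U'^3}=3\mu/2$.

\subsection*{Direction of Motion}

Let $U=\sum_k\mu_k\sin kx$, with all $\mu_k\ge0$ and at least one product $\mu_j\mu_k\mu_{j+k}>0$. This includes~\eqref{two} for every $\mu>0$. Then $K(g)>0$ by~\eqref{positive}, and
$\overline{U'^3}=6\sum_{j,k\ge1}\mathrm{Re}\,(u_ju_ku^*_{j+k})>0$.
Equation~\eqref{law2} gives $V>0$ for $g$ above some $g_0$, and Equation~\eqref{law1} covers $g\le g_0$. Hence, for every $T_0>0$ there is a $D_*$ such that
\begin{equation*}
V>0\qquad\text{whenever } T\ge T_0\text{ and }\gamma T\ge D_* .
\end{equation*}
In the potential~\eqref{two}, the particle therefore climbs the steep flank. The same sign holds at any fixed $\gamma,T>0$ if $U$ and $\alpha$ are both multiplied by a small enough factor, because this limit is a rescaling of $D\to\infty$ at fixed $g$.

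\subsection*{Optimal Temperature and Viscosity}

Stationarity of energy and momentum gives $\gamma\langle v^2\rangle+\alpha\langle|v|\rangle=D$ and $\gamma V=-\langle U'+\alpha\sigma\rangle$. Therefore
\begin{equation}\label{apriori}
|V|\le\frac D\alpha,\qquad \ell\le\frac D\alpha,\qquad |V|\le\frac{\alpha+\max|U'|}{\gamma}.
\end{equation}
By~\eqref{law1} and~\eqref{apriori}, $V$ tends to zero at both ends of the $T$ axis and of the $\gamma$ axis. It is thus non-monotonic in $T$ for every $\gamma>0$ if $K(0)\ne0$, and non-monotonic in $\gamma$ for every $T>0$ if $\overline{U'^3}\ne0$.

The maximum can also be located. Suppose that $K(0)\neq0$ and fix $\gamma_0>0$. By~\eqref{law1}, there are $D_1,v_1>0$ such that $|V|\ge v_1$ on the whole line $D=D_1$, $0\le\gamma\le\gamma_0$. The last bound in~\eqref{apriori} confines the region $|V|\ge v_1/2$ to bounded $\gamma$. There, the first two bounds and~\eqref{law1} give $|V|\le C\min(D,D^{-5/3})$, so this region lies in a band
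\begin{equation}\label{band}
C^{-1}\le\gamma T\le C ,
\end{equation}
with $C$ depending only on $U$, $\alpha$ and $\gamma_0$. Consequently, at any fixed $\gamma\le\gamma_0$, or any fixed $T\ge D_1/\gamma_0$, the drift can reach half of its supremum only inside this band. This proves the scaling of the optimum observed in~\cite{semeraro}.

\subsection*{Current Reversals}

The two laws weight the harmonics differently. For $U=\sin x+\mu\sin2x+\nu\sin3x$ with $\mu>0$, one finds
\begin{equation}\label{three}
K(0)\approx\mu\,(0.1933+0.7102\,\nu),\qquad \overline{U'^3}=\tfrac32\mu\,(1+6\nu).
\end{equation}
These have opposite signs for $-0.27<\nu<-1/6$. In this window, for any $\alpha>0$, the current reverses upon heating at any large fixed $\gamma$. It also reverses upon increasing $\gamma$ at any large fixed $T$.

Any number of reversals can be produced. Let $U_*$ be the potential~\eqref{two} with $\mu>0$, let $K_*$ be its scaling function, and set $U=\sum_{i=1}^M\lambda_iU_*(N_ix)$ with integers $N_{i+1}\ge5N_i$. No triple $(j,k,j+k)$ mixes different blocks, so rescaling $x$ in~\eqref{langevin} gives
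\begin{equation*}
K(g)=\sum_i\lambda_i^3N_i^{5/3}K_*(gN_i^{-2/3}).
\end{equation*}
Choose $\lambda_i^3N_i^{5/3}=(-1/3)^i$, and points $g_i$ with $N_{i-1}\ll g_i^{3/2}\ll N_i$. Since $K_*(0)>0$ and $K_*(\infty)=0$, for well separated scales $K(g_i)$ has the sign of $\sum_{j=i}^M(-1/3)^j$, which is $(-1)^i$. At any large fixed $\gamma$, Equation~\eqref{law1} then gives alternating signs of $V$ at the temperatures $T_i=\gamma^2/g_i^3$, hence at least $M-1$ reversals.

\section{Exact Relations and Bounds}
\label{exact}

Velocities are now measured in a unit $v_*$ and times in the unit $v_*^2/D$, so that $V=v_*\langle v\rangle$. With $f=-U'$, the backward generator is
\begin{equation*}
L=S+\eta v\partial_x+\epsilon f\partial_v,\qquad S=\partial_v^2-\Phi'\partial_v,\qquad \Phi=\tfrac12bv^2+a|v|,
\end{equation*}
where $a=\alpha\epsilon$. Two choices are used:
\begin{align*}
\text{noise units:}&\quad v_*=D^{1/3},\quad \eta=1,\quad b=g,\quad \epsilon=D^{-2/3};\\
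\text{thermal units:}&\quad v_*=\sqrt T,\quad \eta=\sqrt T/\gamma,\quad b=1,\quad \epsilon=\eta/T .
\end{align*}

The stationary state is constructed as follows. The drift $\epsilon f-a\sigma$ is a bounded perturbation of a Gaussian process. By Girsanov's theorem, the dynamics is well defined and its transition probabilities are equivalent to the Lebesgue measure on the cylinder. For $t\le1$ and $|\phi|\le e^{s|v|}$, the Gaussian semigroup maps $\phi$ to a continuous function whose $v$-derivative is bounded by $Ct^{-1/2}e^{s|v|}$. Iterating Duhamel's formula transfers both properties to $e^{tL}$. Compact sets are therefore small in the sense of~\cite{meyn}.

Let $\mathcal E=v^2/2+(\epsilon/\eta)U+\text{const}\ge1$ and $W=e^{s\sqrt{\mathcal E}}$. Since $L\mathcal E=1-bv^2-a|v|$,
\begin{equation*}
\limsup_{|v|\to\infty}LW/W\le s^2/2-as/\sqrt2,
\end{equation*}
which is negative for all small $s>0$. Under these two conditions, Harris's theorem~\cite{meyn} gives a unique stationary average $\langle\cdot\rangle$, with $\langle W\rangle<\infty$, and exponential convergence in the norm $\sup|\phi|/W$. Call a function moderate if it is $O(e^{s|v|})$ for every $s>0$. For moderate $\phi$, the function $w=\int_0^\infty(e^{tL}\phi-\langle\phi\rangle)dt$ is then a weak solution of
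\begin{equation}\label{poisson}
-Lw=\phi-\langle\phi\rangle,
\end{equation}
and both $w$ and $\partial_vw$ are moderate. This justifies the integrations by parts below. The solution for $\phi=v$ is denoted by $\chi$.

Let $\rho(v)\propto e^{-\Phi}$ be the free velocity density. Write $\langle\cdot\rangle_0$ for the average with weight $\rho$ and uniform $x$, and $\langle\cdot\rangle_B$ for the average with weight $\rho\,e^{-U/T}$, where $1/T=b\epsilon/\eta$. Integration by parts gives
\begin{equation}\label{parts}
\langle Lw\rangle_B=\langle(-b\epsilon vf+\epsilon f\Phi')w\rangle_B=a\epsilon\langle f\sigma w\rangle_B .
\end{equation}
Taking $w=\chi$ yields the exact identity
\begin{equation}\label{identity}
\langle v\rangle=a\epsilon\,\langle f\sigma\chi\rangle_B .
\end{equation}
Since $\overline{fe^{-U/T}}=0$, only $\tilde\chi$ contributes, where $\tilde w=w-\overline w$.

\subsection*{Bounds on the Poisson Equation}

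Define
\begin{equation*}
(z,w)=\int dv\,e^{-\Phi}\,\overline{z^*w},\qquad
\|w\|_+^2=\|\partial_vw\|^2+\|(1+|v|)^{1/2}w\|^2,
\end{equation*}
where $\|w\|^2=(w,w)$. The dual norm satisfies $\|\phi\|_-\le\|(1+|v|)^{-1/2}\phi\|$. Assume that $\eta\le1$ and that $\delta=a+\sqrt b$ is positive and bounded above. Constants $C$ depend only on $U$, $\alpha$ and this upper bound. By scaling, $\langle|v|^n\rangle_0$ is of order $\delta^{-n}$.

First, let $z(v)$ vanish at $v=0$. Expanding $\int(z'-\lambda z)^2e^{-\Phi}\ge0$ on $v>0$ gives
\begin{equation*}
\int(\lambda\Phi'-\lambda'-\lambda^2)z^2e^{-\Phi}\le\int z'^2e^{-\Phi},
\end{equation*}
and likewise on $v<0$. The choices $\lambda=1/v$ and $\lambda=\Phi'/2$ give $b\|z\|^2\le\|z'\|^2$ and $\|\Phi'z\|^2\le6\|z'\|^2$. Since $|\Phi'|\ge a$ and $\langle\Phi'^2\rangle_0\le C\delta^2$, subtracting the mean yields
\begin{equation}\label{hardy}
\|\Phi'z\|+\delta\|z\|\le C\|z'\|\qquad\text{if }\langle z\rangle_0=0 .
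\end{equation}

Next, on the mode $e^{ikx}$ with $k\ne0$, the operator $-S-\eta v\partial_x$ has the form $\mathcal B(z,w)=(z',w')-i\eta k(z,vw)$. Let $\theta(v)$ be $v$ truncated to $[-1,1]$, and take $z=(1-ic\eta\,\sigma(k)\theta)w$. Then
\begin{equation*}
\mathrm{Re}\,\mathcal B(z,w)\ge\|w'\|^2-c\eta\|w\|\,\|w'\|+c\eta^2(w,v\theta w).
\end{equation*}
The weight $e^{-\Phi}$ is comparable to one on $[-2,2]$, so $\|w\|_+^2\le C[\|w'\|^2+(w,v\theta w)]$. For small $c>0$, the right-hand side above therefore dominates $\|w'\|^2+\eta^2\|w\|_+^2$ up to a constant. The map $w\mapsto z$ is an isomorphism, so the Lax--Milgram lemma applies. It shows that $R\phi=(-S-\eta v\partial_x)^{-1}\tilde\phi$ is well defined, with
\begin{equation}\label{resolvent}
\|\partial_vR\phi\|+\eta\|R\phi\|_+\le C\eta^{-1}\|\tilde\phi\|_- .
\end{equation}

Equation~\eqref{poisson} splits into
\begin{equation}\label{split}
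\tilde w=R(\phi+\epsilon f\partial_vw),\qquad
-S\overline w=\overline\phi+\epsilon\,\partial_v\overline{f\tilde w}-\langle\phi\rangle .
\end{equation}
Test the second equation with $z=\overline w-\langle w\rangle_0$, and use $(z,h')=(\Phi'z-z',h)$ and~\eqref{hardy}. This gives
\begin{equation}\label{zero}
\|\overline w{}'\|\le C\big(\delta^{-1}\|\overline\phi\|+|\epsilon|\,\|\tilde w\|\big).
\end{equation}
If $|\epsilon|/\eta$ is small enough, Equations~\eqref{resolvent} and~\eqref{zero} make~\eqref{split} a contraction in the norm on the left of
\begin{equation}\label{bound}
\|\partial_vw\|+\eta\|\tilde w\|_+\le C\big(\eta^{-1}\|\tilde\phi\|_-+\delta^{-1}\|\overline\phi\|\big).
\end{equation}
The solution is then unique up to a constant and obeys~\eqref{bound}. At fixed $a,b,\eta$ it extends analytically to complex $\epsilon$, with $\langle\phi\rangle$ defined by the solvability of the second equation in~\eqref{split}.

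Finally, let $\chi_0$ be the odd solution of $-S\chi_0=v$. Its derivative $m=\chi_0'$ is even, and for $v>0$
\begin{equation}\label{m}
m=\int_0^\infty(v+s)\,e^{\Phi(v)-\Phi(v+s)}ds,\qquad
m'=a\int_0^\infty s\,e^{\Phi(v)-\Phi(v+s)}ds .
\end{equation}
Thus $m(0)$ is of order $\delta^{-2}$ and $\rho(0)m(0)=\langle|v|\rangle_0/2$. The ratio $\hat m=m/m(0)$ obeys $\hat m\ge1$ and $|\hat m'|\le a$.

\section{Strong-Noise Regime}
\label{noise}

Noise units are used in this section. Write $\chi=\chi_0+\epsilon m(0)w$, so that $w$ solves~\eqref{poisson} with $\phi=f\hat m$. Equation~\eqref{identity} becomes
\begin{equation*}
V=\tfrac12\alpha\ell\epsilon^3(F\sigma,\tilde w),\qquad F=fe^{-g\epsilon U}/Z_-=f-g\epsilon fU+O(\epsilon^2).
\end{equation*}
One has $\|\sigma\|_-+\|\hat m\|_-\le C\Lambda$, with $\Lambda^2=\ln(2+1/\delta)$. Equations~\eqref{resolvent}--\eqref{bound} give $\|\partial_v(w-Rf\hat m)\|\le C\epsilon\Lambda$, and hence
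\begin{equation*}
\|\tilde w-Rf\hat m-\epsilon Rf\partial_vRf\hat m\|_+\le C\epsilon^2\Lambda .
\end{equation*}
The quadratic term vanishes:
\begin{equation}\label{parity}
(f\sigma,Rf\hat m)=0 .
\end{equation}
Indeed, the reflection $v\to-v$ exchanges the modes $k$ and $-k$ of $R$. These carry the same weight $|u_k|^2$, while $\sigma$ is odd and $\hat m$ is even. Therefore
\begin{equation}\label{calK}
\begin{split}
V&=\alpha\ell\epsilon^4\,[\mathcal K(a,g)+O(\epsilon\Lambda^2)],\\
2\mathcal K(a,g)&=(f\sigma,Rf\partial_vRf\hat m)-g\,(fU\sigma,Rf\hat m).
\end{split}
\end{equation}
The error tends to zero because $\delta\ge\alpha\epsilon$. It remains to find the limit of $\mathcal K$ as $(a,g)\to(0,g_*)$, for each $g_*\ge0$.

Let $q(0)=0$, with $\dot q=k-g_*q$ up to time $t$ and $\dot q=l-g_*q$ afterwards. For $k,l\neq0$, define
\begin{equation}\label{y}
\begin{split}
y_k(v)&=\int_0^\infty dt\,\exp\Big[iq(t)v-\int_0^tq^2\Big],\\
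y_{kl}(v)&=\int_0^\infty dt\int_0^\infty ds\;iq(t)\exp\Big[iq(t+s)v-\int_0^{t+s}q^2\Big].
\end{split}
\end{equation}
Differentiation under the integral gives
\begin{equation*}
(-\partial_v^2+g_*v\partial_v-ikv)y_k=1,\qquad(-\partial_v^2+g_*v\partial_v-ilv)y_{kl}=y_k' .
\end{equation*}
For $g_*>0$, these functions and their derivatives are bounded. For $g_*=0$, their Fourier transforms decay as $e^{-c|q|^3}$, and those of $y_k'$ and $y_{kl}$ are Lipschitz. Hence $y_k$, $(1+|v|)y_k'$, $(1+|v|)y_{kl}$ and $y_{kl}'$ belong to $L^2(dv)$. All these bounds grow at most polynomially in $k$ and $l$, so they pass to the sums
\begin{equation*}
\psi_1=-\sum_ku_ke^{ikx}y_k,\qquad\psi_2=\sum_{k,l\ne0}u_ku_{l-k}e^{ilx}y_{kl}.
\end{equation*}

Put $\omega=\Phi'-g_*v$. Applying $-S-v\partial_x$ to $\hat m\psi_1$ gives $f\hat m$ plus a residual, whose pairing with a test function $z$ is
\begin{equation*}
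(\partial_vz,\hat m'\psi_1)+(z,(\omega\hat m-\hat m')\partial_v\psi_1).
\end{equation*}
Similarly, $Rf\partial_v\psi_1-\psi_2=-R\omega\partial_v\psi_2$, and $\|\partial_v(\hat m\psi_1-\psi_1)\|\le Ca$. By~\eqref{resolvent},
\begin{equation*}
\|Rf\hat m-\hat m\psi_1\|_++\|Rf\partial_vRf\hat m-\psi_2\|_+\le
\begin{cases}C_{g_*}(a+|g-g_*|),&g_*>0,\\ C\delta,&g_*=0.\end{cases}
\end{equation*}
The second case uses $|\Phi'|\hat m\,e^{-\Phi/2}\le C\delta$. In that case, also $\delta\Lambda\to0$ and $g\Lambda^2\to0$, and $\psi_2$ is integrable in $v$. Dominated convergence now gives $\mathcal K(a,g)\to K(g_*)$, where
\begin{equation}\label{Kdef}
K(g)=\mathcal K(0,g)\quad(g>0),\qquad K(0)=\frac12\int\sigma\,\overline{f\psi_2}\,dv .
\end{equation}
This joint convergence holds at every point of the compact segment $a=0$, $0\le g_*\le g_0$. Therefore $K$ is continuous and the convergence is uniform, which proves the first formula in~\eqref{law1}.

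\subsection*{Kernel at Positive Viscosity and Its Sign}

Let $a=0$ and $g>0$, and set $e_q=e^{iqv+q^2/2g}$. Integration by parts gives $\partial_q(\sigma,e_q)=(2i/g)e^{q^2/2g}$, so
\begin{equation*}
(\sigma,e_q)=\frac{2iq}{g}E(q),\qquad E(q)=\int_0^1e^{q^2s^2/2g}ds .
\end{equation*}
For $\dot q=k-gq$ and $q(0)=p$, define
\begin{equation*}
M_k\phi(p)=\int_0^\infty dt\,\dot\tau\,e^{-\tau}\phi(q(t)),\qquad\tau(t)=\frac kg\int_0^tq .
\end{equation*}
Put $E_k=M_kE(0)$ and $E_{k,l}=M_kM_lE(0)$. Both are unchanged when all indices change sign. Since $\int_0^tq^2=\tau-[q(t)^2-p^2]/2g$, Equation~\eqref{y} gives
\begin{equation*}
(\sigma,y_k)=\frac{2i}{k}E_k,\qquad(\sigma,y_{kl})=-\frac{2g}{kl}E_{k,l}.
\end{equation*}
Substitution in~\eqref{calK} yields a sum over non-zero wave numbers,
\begin{equation*}
K(g)=-g\sum_{k_1+k_2+k_3=0}u_{k_1}u_{k_2}u_{k_3}\left[\frac{E_{k_1,-k_3}}{k_1k_3}+\frac{E_{k_1}}{k_1k_2}\right].
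\end{equation*}
For $j,k\ge1$ and $n=j+k$, collect the triples $(j,k,-n)$, $(j,-n,k)$, $(-n,j,k)$ and their opposites. Use $1/(jk)=1/(jn)+1/(kn)$, and exchange $j$ and $k$ in the term containing $E_n$. The result is the sum in~\eqref{law1}, with
\begin{equation}\label{kg}
\kappa_g(j,k)=\frac{2g}{n}\left[\frac{E_{j,n}-E_{j,-k}}{j}+\frac{E_{n,k}-E_{j,-k}+E_n-E_j}{k}\right].
\end{equation}

Positivity follows from two comparisons. First, for $k>0$ and $p\ge0$, one can use $\tau$ as the integration variable:
\begin{equation*}
M_k\phi(p)=\int_0^\infty e^{-\tau}\phi(q)\,d\tau,\qquad\frac{d(q^2)}{d\tau}=2g\Big(1-\frac{gq}{k}\Big).
\end{equation*}
At given $\tau>0$, the solution $q$ increases with both $p$ and $k$. So does $M_k\phi(p)$, if $\phi$ is increasing on the positive axis. As $E$ has this property,
\begin{equation*}
E_j<E_n,\qquad E_{j,k}<E_{j,n},\qquad E_{j,k}<E_{n,k}.
\end{equation*}

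Second, $\Omega=M_kE$ solves $(1-gp/k)\Omega'=(p/g)(\Omega-E)$ for all real $p$. Since $E$ is even, $d(p)=\Omega(p)-\Omega(-p)$ obeys
\begin{equation*}
\Big(1+\frac{gp}{k}\Big)d'=\frac pg\,d+\frac{2gp}{k}\,\Omega'(p),\qquad d(0)=0 .
\end{equation*}
For $p\ge0$ the source term is non-negative, so $d\ge0$. Since $M_{-k}E(p)=\Omega(-p)$, this gives $E_{j,-k}\le E_{j,k}$. Every difference in~\eqref{kg} is therefore positive.

\subsection*{Kernel at Vanishing Viscosity}

For $g_*=0$ and $k>0$, use $p=kt$ and $q=p+ls$ as variables in~\eqref{y}. The Fourier transform of $\sigma$ is the principal value of $2i/q$, so
\begin{equation*}
\int\sigma y_{kl}\,dv=-\frac{2}{k|l|}\,\mathrm{PV}\!\iint dp\,dq\,\frac pq\exp\Big[-\frac{p^3}{3k}-\frac{q^3-p^3}{3l}\Big],
\end{equation*}
over $p>0$ and $(q-p)/l>0$. Put $q=rp$, integrate over $p$, and substitute $1/s=1+k(r^3-1)/l$. With $c_0=3^{-4/3}\Gamma(2/3)$, one obtains
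\begin{equation*}
\int\sigma y_{kl}\,dv=-\frac{2c_0|k|^{2/3}}{kl}\,G\Big(1-\frac kl\Big),\qquad
G(z)=\mathrm{PV}\!\int_0^1\frac{s^{-1/3}\,ds}{1-zs}.
\end{equation*}
By reflection, this also holds for $k<0$. Collecting triples in~\eqref{Kdef} as before gives
\begin{equation}\label{k0}
\kappa_0(j,k)=2c_0\left[\frac{H(k/n)}{j^{1/3}\,n}+\frac{G(-j/k)}{n^{1/3}\,k}\right],
\end{equation}
where, for $0<z<1$,
\begin{equation*}
H(z)=G(z)-\frac{G(1/z)}{z}=\frac{\pi}{\sqrt3}\,z^{-1/3}-\int_0^1\frac{s^{-2/3}-s^{-1/3}}{1-zs}\,ds .
\end{equation*}
The second form uses $\mathrm{PV}\int_0^\infty s^{-1/3}ds/(1-s)=-\pi/\sqrt3$. The integral in $H$ is smaller than its value at $z=1$, which is $\pi/\sqrt3$. Thus $H>0$. Since $G>0$ on the negative axis, the proof of~\eqref{positive} is complete.

The integrals become elementary after the substitution $s\to s^3$. At $z=1/3,\,1/2,\,2/3$ one has $H\approx1.0587,\,0.6919,\,0.4382$, and at $z=-1/2,\,-1,\,-2$ one has $G\approx1.2692,\,1.1207,\,0.9328$. Hence $\kappa_0(1,1)\approx0.7733$ and $\kappa_0(1,2)+\kappa_0(2,1)\approx0.9470$, which gives~\eqref{three}.

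\section{Strong-Viscosity Regime}
\label{visc}

Thermal units are used here, with $a$, $\eta$ and $\beta=1/T$ regarded as independent parameters. Then $L=S+\eta A$, where $A=v\partial_x+\beta f\partial_v$. The function $h=x+\eta\chi$ obeys $Lh=\eta\langle v\rangle$, and~\eqref{identity} reads $\langle v\rangle=a\beta\langle f\sigma h\rangle_B$.

An approximate solution $h_*=\sum_{j=0}^5\eta^jh_j$ is built from
\begin{equation*}
h_0=\zeta_0(x),\qquad Sh_{j+1}+Ah_j=c_j\quad(j=0,\dots,4),
\end{equation*}
where the $c_j$ are constants. Denote the velocity average of $h_j$ by $\zeta_j(x)$. The functions $\zeta_0-x$ and $\zeta_2$ are taken periodic, and the other $\zeta_j$ are set to zero. Each $h_j$ then has parity $(-1)^j$ in $v$. For even $j$, the equation is solvable with $c_j=0$. For $j=1,3$, the solvability condition is
\begin{equation*}
\langle m^2\rangle_0\,\zeta_{j-1}''+\beta\langle m\rangle_0\,f\zeta_{j-1}'=c_j+(\text{known periodic function}).
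\end{equation*}
With the integrating factor $e^{-\lambda U}$, where $\lambda=\beta\langle m\rangle_0/\langle m^2\rangle_0$, this determines $c_j$ and $\zeta_{j-1}'$. The construction works for real $\beta$ and for small complex $\beta$. In particular, $h_1=\chi_0\zeta_0'$ with $\zeta_0'\propto e^{\lambda U}$.

The operator $S$ is inverted by quadratures like~\eqref{m}. Hence $h_j$, $Ah_j$ and $\partial_ah_j$ are bounded by polynomials in $v$ (apart from the term $x$ in $h_0$), uniformly for $0\le a\le1$ and $\beta$ in compact sets.

The even terms do not contribute to $\langle f\sigma h_*\rangle_B$. Neither does $h_1$, because $fe^{(\lambda-\beta)U}$ is a total derivative. The first contribution comes from $h_3$, which is needed only at $a=0$. There, with $\varphi=e^{\beta U}/Z_+$,
\begin{equation*}
h_1=v\varphi,\qquad h_2=\tfrac12(v^2-1)\varphi'+\zeta_2,\qquad h_3=\tfrac16(v^3-3v)\varphi''+vJ(x).
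\end{equation*}
The condition for $j=3$ is $J'+\beta fJ=c_3$. It forces $c_3=0$ and $J\propto e^{\beta U}$, so $J$ does not contribute either. Using $\langle\sigma(v^3-3v)\rangle_0=-\sqrt{2/\pi}$ and $\varphi''=(\beta^2f^2-\beta f')\varphi$, one finds
\begin{equation}\label{calV}
a\beta\langle f\sigma h_*\rangle_B=a\eta^3[\mathcal V(\beta)+O(a+\eta^2)],\qquad
\mathcal V(\beta)=\frac{\beta^3\,\overline{U'^3}}{3\sqrt{2\pi}\,Z_+Z_-}.
\end{equation}
By construction, $Lh_*=\eta c+\eta^6Ah_5$ with $c=\sum_j\eta^jc_j$. The remainder is controlled in two overlapping ranges of temperature.

Suppose first that $\beta$ lies in a compact subset of $(0,\infty)$. The identities $\langle Lv^{2n}\rangle=0$ bound all stationary moments uniformly for small $\eta$. The stationary average of $Lh_*$ equals $\eta\langle v\rangle$, so $\langle v\rangle=c+O(\eta^5)$. Its average~\eqref{parts} gives $c=a\beta\langle f\sigma h_*\rangle_B+O(\eta^5)$. Since $a=\alpha\beta\eta$, it follows that $\langle v\rangle=a\eta^3[\mathcal V+O(\eta)]$.

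Now let $\beta$ lie in a small complex disc about zero, on which~\eqref{bound} holds. The difference $h-h_*$ solves~\eqref{poisson} with source $\eta^6Ah_5$, so its $x$-dependent part has norm $O(\eta^4)$. By~\eqref{calV}, the analytic function $\langle v\rangle/(a\eta^3)-\mathcal V(\beta)$ is $O(a+\eta)$ on the disc. It also has a zero of order at least three at $\beta=0$. This follows from~\eqref{identity}, because $\tilde\chi=\eta\beta Rfm+O(\beta^2)$ and~\eqref{parity} holds for every $\eta$. By the Schwarz lemma, it is $O((a+\eta)|\beta|^3)$.

The two ranges together give $\langle v\rangle=a\eta^3[\mathcal V+O(\eta\beta^3)]$ for all $T\ge T_0$. In the original units, this is Equation~\eqref{law2}.

\section{Diffusion Properties}
\label{diff}

In the stationary state, exponential mixing implies that the mean square displacement is $V^2t^2+2D_{\rm eff}t+O(1)$, where $D_{\rm eff}$ is the time integral of the velocity covariance. The crossover from diffusive to ballistic motion takes place at $t_{db}=2D_{\rm eff}/V^2$. Let $D_0$ be the diffusion coefficient for $U=0$, which is known in closed form~\cite{degennes,lindner} and equals $\langle m^2\rangle_0$ in noise units. Uniformly in $0\le g\le g_0$ as $D\to\infty$,
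\begin{equation}\label{deff}
D_{\rm eff}=D_0\,[1+O(D^{-2/3})].
\end{equation}

To prove this, use noise units and normalise the norms so that $\|1\|=1$. Since $\epsilon/\delta\le1/\alpha$, Equations~\eqref{hardy}--\eqref{bound} give, for the solution of~\eqref{poisson},
\begin{equation}\label{more}
\|\tilde w\|_+\le C\|\phi\|,\qquad\|w-\langle w\rangle_0\|\le C(\|\tilde\phi\|+\delta^{-2}\|\overline\phi\|).
\end{equation}
The free average of~\eqref{poisson} gives $\langle\phi\rangle-\langle\phi\rangle_0=\epsilon\langle f\partial_v\tilde w\rangle_0$, and therefore
\begin{equation}\label{close}
|\langle\phi\rangle-\langle\phi\rangle_0|\le C\epsilon\|\phi\| .
\end{equation}
In particular, $|\langle v\rangle|\le C\epsilon/\delta$.

Write $\chi=\chi_0+\chi_1$ with $\langle\chi_1\rangle_0=0$. The source of $\chi_1$ is $\epsilon fm$, which has zero spatial mean. Hence $\|\chi_1\|+\|\partial_v\chi_1\|\le C\epsilon\delta^{-2}$, and by~\eqref{hardy} the same bound holds for $\|\Phi'\chi_1\|$. The function $z=v\chi_1$ obeys
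\begin{equation*}
-Lz=\epsilon fvm-v\langle v\rangle+(\Phi'-\epsilon f)\chi_1-2\partial_v\chi_1 .
\end{equation*}
The first term has zero spatial mean and norm $O(\epsilon\delta^{-3})$. The others have norm $O(\epsilon\delta^{-2})$. Since $|\langle z\rangle_0|\le\|v\|\,\|\chi_1\|$, Equation~\eqref{more} gives $\|z\|\le C\epsilon\delta^{-4}$. Then, by~\eqref{close},
\begin{equation*}
D_{\rm eff}=\langle v\chi_0\rangle+\langle z\rangle-\langle v\rangle\langle\chi\rangle=\langle v\chi_0\rangle_0+O(\epsilon\delta^{-4}).
\end{equation*}
As $\langle v\chi_0\rangle_0=\langle m^2\rangle_0\ge m(0)^2$, and $m(0)^2$ is of order $\delta^{-4}$, Equation~\eqref{deff} follows.

At fixed $\gamma>0$ and large $T$ one has $D_0\simeq T/\gamma$, while $D_0=5D^3/\alpha^4$ at $\gamma=0$. For $K(0)\ne0$, Equations~\eqref{powers} and~\eqref{deff} give
\begin{equation*}
t_{db}\simeq\frac{\pi\,\gamma^{13/3}\,T^{16/3}}{\alpha^2K(0)^2}\quad(\gamma>0),\qquad
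t_{db}\simeq\frac{10\,D^{19/3}}{\alpha^4K(0)^2}\quad(\gamma=0).
\end{equation*}

In~\cite{semeraro}, the ratchet is compared with a particle that has linear friction only and is pulled at the same velocity by a constant force. That particle has crossover time $2T/(\gamma V^2)$. By~\eqref{deff}, the ratio of the two crossover times at strong noise is
\begin{equation*}
\frac{\gamma D_{\rm eff}}{T}=\langle(gm)^2\rangle_0\,[1+O(D^{-2/3})].
\end{equation*}
The leading factor depends only on $\alpha/(\gamma\sqrt T)$, and it is smaller than one because $gm<1$ by~\eqref{m}. It tends to one when $\gamma\sqrt T\gg\alpha$, and behaves as $5\gamma^4T^2/\alpha^4$ when $\gamma\sqrt T\ll\alpha$. Dry friction thus brings forward the final ballistic regime, in qualitative agreement with those simulations.

\section{Conclusions}
\label{concl}

The velocity of the Coulomb-friction ratchet has been obtained at strong noise and at strong viscosity, for arbitrary smooth potentials. The positivity of the kernel fixes the direction of motion for the standard two-harmonic potential throughout the region where $T$ is bounded below and $\gamma T$ is large. The non-monotonic behaviour and the band $\gamma T\sim1$ reported in~\cite{semeraro} follow as consequences. The analysis also predicts current reversals and determines the diffusion coefficient and the crossover time at strong noise.

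The laws are asymptotic. They confine the optimum to the band~\eqref{band}, but they do not give the optimal value of $\gamma T$, nor the velocity at that point when $U$ and $\alpha$ are of order one. The behaviour of $t_{db}$ at weak noise has not been treated. It also remains open whether the drift in the potential~\eqref{two} keeps the same sign for all parameters.

\end{document}
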